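\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Orth}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[The ratios theorem by counting zeros]
{The orthogonal and symplectic ratios theorem\\
from a reflection and a count of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huckleberry, P\"uttmann and Zirnbauer computed the Haar averages of ratios of
characteristic polynomials over $\Orth_N$, $\SO_N$ and $\USp_N$ for every
matrix size. We give a two-page elementary proof of their theorem in its full
range. Any $N-1$ vectors in $\R^N$ are fixed by a reflection, and this makes
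one integral vanish. The orthogonal formulas then follow by counting zeros of
polynomials in one variable. The symplectic formula is a specialization of the
formula for $\SO_N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}

Haar measures have mass one. Let $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_q)$ be
lists of complex numbers, possibly empty, and assume throughout that $|y_l|<1$
for all $l$. For an orthogonal or unitary symplectic $N\times N$ matrix $u$, put
\[
 D(z)=\det(1-zu),\qquad
 R(x;y)=\frac{D(x_1)\cdots D(x_p)}{D(y_1)\cdots D(y_q)} .
\]
The averages of $R$ are expressed through the products
\begin{align*}
 H(x;y)&=\frac{\prod_{k,l}(1-x_ky_l)}
 {\prod_{k<k'}(1-x_kx_{k'})\,\prod_{l\le l'}(1-y_ly_{l'})},\\[4pt]
 \widetilde H(x;y)&=\frac{\prod_{k,l}(1-x_ky_l)}
 {\prod_{k\le k'}(1-x_kx_{k'})\,\prod_{l<l'}(1-y_ly_{l'})} .
\end{align*}
For $\eps\in\{\pm1\}^p$ write $x^\eps=(x_1^{\eps_1},\dots,x_p^{\eps_p})$. For
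$\sigma=\pm1$ let
\begin{equation}\label{eq:E}
 \E_\sigma f=\int_{\Orth_N}(1+\sigma\det u)\,f(u)\,du
\end{equation}
be the average of $f$ over the component $\{\det u=\sigma\}$ of $\Orth_N$. In
particular, $\E_{+1}$ is the Haar average over $\SO_N$.

\begin{theorem}[Huckleberry--P\"uttmann--Zirnbauer \cite{HPZ}]
Let $N\ge1$ and $p,q\ge0$. If $q-p\le N-1$, then
\begin{align}
 \E_\sigma R(x;y)
 &=\sum_{\eps\in\{\pm1\}^p}H(x^\eps;y)
   \prod_{k:\,\eps_k=-1}\bigl(\sigma\,(-x_k)^N\bigr),\label{eq:SO}\\
 \int_{\Orth_N}R(x;y)\,du
 &=\sum_{\substack{\eps\in\{\pm1\}^p\\ \eps_1\cdots\eps_p=1}}H(x^\eps;y)
   \prod_{k:\,\eps_k=-1}x_k^N .\label{eq:O}
\end{align}
If $N$ is even and $q-p\le N+1$, then
\begin{equation}\label{eq:Sp}
 \int_{\USp_N}R(x;y)\,du
 =\sum_{\eps\in\{\pm1\}^p}\widetilde H(x^\eps;y)\prod_{k:\,\eps_k=-1}x_k^N .
\end{equation}
\end{theorem}

Each identity is asserted wherever all terms on its right side are defined. The
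left sides are polynomials in $x$, so their remaining values are obtained as
limits.

These are the formulas and ranges of \cite[\S1.1]{HPZ}. The case $p=q=n$, in
which $N$ is unrestricted, is the Weyl-type character formula that is the main
result of \cite{HPZ}:
\begin{equation}\label{eq:Weyl}
 e^{\lambda}\int_K R(x;y)\,du
 =\sum_{[w]\in W/W_\lambda}e^{w(\lambda)}\,
 \frac{\prod_{\beta\in\Delta^+_{\lambda,1}}(1-e^{-w(\beta)})}
      {\prod_{\alpha\in\Delta^+_{\lambda,0}}(1-e^{-w(\alpha)})},
 \qquad K=\Orth_N,\ \USp_N .
\end{equation}
Here $x_j=e^{-i\psi_j}$, $y_j=e^{-\phi_j}$,
$\lambda=\frac N2\sum_j(i\psi_j-\phi_j)$ and
$\Delta^+_{\lambda,1}=\{i\psi_j+\phi_k\}$. For $\Orth_N$, the set
$\Delta^+_{\lambda,0}$ consists of $i\psi_j+i\psi_k$ $(j<k)$ and
$\phi_j+\phi_k$ $(j\le k)$, and $W/W_\lambda$ is represented by the sign changes
$\psi_j\mapsto\eps_j\psi_j$ with $\eps_1\cdots\eps_n=1$. For $\USp_N$, the
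conditions $j<k$ and $j\le k$ are interchanged and all sign changes occur. Since
$e^{w(\lambda)-\lambda}=\prod_{k:\,\eps_k=-1}x_k^N$, formula \eqref{eq:Weyl}
divided by $e^\lambda$ agrees term by term with \eqref{eq:O} or \eqref{eq:Sp}.

\subsection{Earlier proofs}

Conrey, Forrester and Snaith \cite{CFS}, using orthogonal polynomials, and Bump
and Gamburd \cite{BG}, using symmetric functions and character theory, obtained
these formulas in the narrower range $q\le N/2$. The full range is due to
Huckleberry, P\"uttmann and Zirnbauer \cite{HPZ}, following the work of Conrey,
Farmer and Zirnbauer \cite{CFZ} on the unitary group. Their proof uses Howe
duality for Lie superalgebras, the oscillator semigroup, and radial parts of
Laplace--Casimir operators.

The simplest proof for all $N$ that I know of is by Basor and Conrey \cite{BC};
see also \cite{BM}. They write the averages as Toeplitz-plus-Hankel determinants
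and convert these to Fredholm determinants by an operator identity of Basor and
Ehrhardt, an analogue of the Borodin--Okounkov--Case--Geronimo identity. They
then expand the Fredholm determinants and evaluate the terms.

A further tool that is valid for every matrix size is the identity of Fyodorov
and Strahov, in the form proved for orthogonal polynomial ensembles by Borodin,
Olshanski and Strahov \cite{BOS}. It expresses an average of $n$ ratios as an
$n\times n$ determinant of averages of one ratio. To reach the theorem from it,
one must still compute those averages and expand the determinant.

\subsection{What is new}

The contribution of this paper is the proof, which to my knowledge is new. It
shows that the orthogonal formulas are forced by a single vanishing integral
(Lemma~\ref{lem:reflection}), the functional equation of $D$, and the
cancellation of equal factors in a ratio. It needs no operator theory,
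orthogonal polynomials, character formulas, or determinant identities of Cauchy
or Andr\'eief type.

The proof of \eqref{eq:SO} and \eqref{eq:O} uses only linear algebra and the
invariance of Haar measure. It does not use the eigenvalue density, and it
treats both parities of $N$ and both components of $\Orth_N$ at once. The only
quoted result in the paper is Weyl's integration formula, which turns the
$\USp_N$ average into an $\SO_N$ average.

Some ingredients are classical. Lemma~\ref{lem:reflection} combines Molien's
expansion with the standard reason why $\Orth_N$ has no odd invariants of fewer
than $N$ vectors. The statement of Lemma~\ref{lem:Z} also follows from the
fundamental theorems of invariant theory \cite[Ch.~II]{Weyl}, but we prove it
directly. Determining a function from its degree, a symmetry and a recursion is
familiar from the work of Korepin and Izergin on the six-vertex model
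\cite{Kor,Ize}.

\section{Averages without a numerator}\label{sec:base}

For $u\in\Orth_N$ we have $1-zu=-zu\,(1-z^{-1}u^{T})$. Taking determinants gives
the functional equation
\begin{equation}\label{eq:FE}
 D(z)=(\det u)\,(-z)^N D(1/z).
\end{equation}

\begin{lemma}\label{lem:reflection}
If $q\le N-1$, then
$\displaystyle\int_{\Orth_N}\frac{\det u}{D(y_1)\cdots D(y_q)}\,du=0$.
\end{lemma}

\begin{proof}
For $a\in\mathbb Z_{\ge0}^q$, let
$V_a\cong\Sym^{a_1}\R^N\otimes\dots\otimes\Sym^{a_q}\R^N$ be the space of
polynomials $f(v_1,\dots,v_q)$ in $q$ vectors $v_l\in\R^N$ that are homogeneous
of degree $a_l$ in $v_l$. The group $\Orth_N$ acts on $V_a$ by
$(\rho_a(u)f)(v_1,\dots,v_q)=f(u^Tv_1,\dots,u^Tv_q)$. Multiplying geometric
series in the eigenvalues of $u$ gives
\[
 \frac1{D(y_1)\cdots D(y_q)}=\sum_a y_1^{a_1}\cdots y_q^{a_q}\,\tr\rho_a(u),
\]
uniformly in $u$. It therefore suffices to show that each operator
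$\int(\det u)\rho_a(u)\,du$ is zero, that is,
\[
 \int_{\Orth_N}(\det u)\,f(u^Tv_1,\dots,u^Tv_q)\,du=0
\]
for all $f\in V_a$ and all $v_1,\dots,v_q\in\R^N$. Since $q<N$, the vectors
$v_l$ lie in a hyperplane. Let $r$ be the reflection in that hyperplane. The
substitution $u\mapsto ru$ preserves Haar measure and each $u^Tv_l$, and it
changes the sign of $\det u$. So the integral equals its own negative.
\end{proof}

\begin{lemma}\label{lem:Z}
If $q\le N$, then
$\displaystyle Z(y):=\int_{\Orth_N}\frac{du}{D(y_1)\cdots D(y_q)}
=\prod_{l\le l'}\frac1{1-y_ly_{l'}}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:one}
 \int_{\Orth_N}\frac{D(z)}{D(y_1)\cdots D(y_q)}\,du
 =Z(y)\prod_{l=1}^q(1-zy_l).
\end{equation}
Suppose first that $q=N$ and that the $y_l$ are distinct and nonzero. The left
side is a polynomial in $z$ of degree at most $N$, with value $Z(y)$ at $z=0$.
By \eqref{eq:FE} we have $D(1/y_l)/D(y_l)=(-y_l)^{-N}\det u$. So by
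Lemma~\ref{lem:reflection} the left side vanishes at the $N$ points $z=1/y_l$,
which proves \eqref{eq:one} in this case. By continuity \eqref{eq:one} holds for
all $y_1,\dots,y_N$, and setting some of them equal to $0$ gives it for all
$q\le N$.

Putting $z=y_q$ in \eqref{eq:one} gives
\[
 Z(y_1,\dots,y_{q-1})=Z(y_1,\dots,y_q)\prod_{l=1}^q(1-y_ly_q).
\]
Since $Z=1$ for $q=0$, the lemma follows by induction on $q$.
\end{proof}

\section{The orthogonal groups}\label{sec:orth}

Both $R$ and $H$ are symmetric in $y$, and both are unchanged when the same
number $w$ is appended to the two lists:
\begin{equation}\label{eq:cancel}
 R(x,w;\,y,w)=R(x;y),\qquad H(x,w;\,y,w)=H(x;y).
\end{equation}
For $R$ this is clear. For $H$, the numerator and the denominator both acquire
the factor $(1-w^2)\prod_k(1-x_kw)\prod_l(1-y_lw)$.

\begin{proof}[Proof of \eqref{eq:SO}]
Appending $0$ to the list $y$ changes neither side, so we may assume that
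\[
 q=p+N-1 .
\]
Fix $N$ and $\sigma$, and use induction on $p$. The case $p=0$ follows from
\eqref{eq:E} and Lemmas \ref{lem:reflection} and~\ref{lem:Z}.

Let $p\ge1$. By continuity we may assume that the numbers $x_k^{\pm1}$ $(k<p)$
and $y_l^{\pm1}$ $(l\le q)$ are all defined and distinct. Regard the left and
right sides of \eqref{eq:SO} as functions $A(z)$ and $B(z)$ of $z=x_p$. Let
$C(z)$ be the sum of the terms of $B(z)$ with $\eps_p=+1$. Then
\begin{equation}\label{eq:BC}
 B(z)=C(z)+\sigma(-z)^N\,C(1/z),
\end{equation}
and $C(z)$ is a linear combination, with coefficients independent of $z$, of the
functions
\begin{equation}\label{eq:terms}
 \frac{\prod_{l=1}^q(1-zy_l)}{\prod_{k<p}(1-zx_k^{\eps_k})} .
\end{equation}

\smallskip\noindent
\emph{Step 1: $A-B$ has $2q$ zeros.}
By \eqref{eq:terms} we have $C(1/y_l)=0$, and hence $B(y_l)=C(y_l)$. By
\eqref{eq:cancel}, $A(y_l)$ and $C(y_l)$ are the two sides of \eqref{eq:SO} with
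$x_p$ and $y_l$ deleted. These are equal by the induction hypothesis, so
$A(y_l)=B(y_l)$. By \eqref{eq:FE} and \eqref{eq:BC}, both $A$ and $B$ satisfy
\[
 f(z)=\sigma(-z)^Nf(1/z).
\]
Thus $A-B$ vanishes at all $2q$ points $y_l^{\pm1}$.

\smallskip\noindent
\emph{Step 2: the numerator of $A-B$ has degree less than $2q$.}
Put
\[
 Q(z)=\prod_{k<p}(1-zx_k)(1-z/x_k),\qquad d=N+2p-2=q+p-1 .
\]
Since $A$ is a polynomial of degree at most $N$, the product $QA$ is a
polynomial of degree at most $d$. By \eqref{eq:terms}, $P=QC$ is also a
polynomial of degree at most $d$. Since $Q(z)=z^{2p-2}Q(1/z)$, equation
\eqref{eq:BC} gives
\[
 Q(z)B(z)=P(z)+\sigma(-1)^Nz^dP(1/z),
\]
which is again a polynomial of degree at most $d$.

\smallskip
So $Q\cdot(A-B)$ is a polynomial of degree at most $d$ with $2q=d+N>d$ distinct
zeros. Hence $A=B$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:O}]
Average \eqref{eq:SO} over $\sigma=\pm1$. The terms with
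$\eps_1\cdots\eps_p=-1$ cancel, and in each remaining term the sign
$\sigma(-1)^N$ occurs an even number of times.
\end{proof}

\section{The symplectic group}\label{sec:symp}

Let $N=2m$. The eigenvalues of a matrix in $\SO_N$ or $\USp_N$ have the form
$t_1^{\pm1},\dots,t_m^{\pm1}$ with $|t_j|=1$. Weyl's integration formula
(\cite[Ch.~VII]{Weyl}, \cite[\S5.0]{KS}) says that the Haar average of a
continuous symmetric function of the eigenvalues is its average over the torus
$|t_1|=\dots=|t_m|=1$ against the density
\[
 \frac{|\Delta(t)|^2}{2^{m-1}m!}\quad\text{for }\SO_N,
 \qquad
 \frac{|\Delta(t)|^2}{2^{m}m!}\prod_{j=1}^m|1-t_j^2|^2\quad\text{for }\USp_N,
\]
where $\Delta(t)=\prod_{i<j}(1-t_it_j)(1-t_i/t_j)$.

\begin{proof}[Proof of \eqref{eq:Sp}]
Since $\prod_j|1-t_j^2|^2=D(1)D(-1)$, comparing the two densities gives
\[
 \int_{\USp_N}R(x;y)\,du=\frac12\int_{\SO_N}R(x,1,-1;\,y)\,du .
\]
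The integrand on the right has $p+2$ numerator factors, and $q-(p+2)\le N-1$. So
\eqref{eq:SO} applies with $\sigma=1$. The two new arguments $\pm1$ are their
own inverses and have $N$th power $1$, so the four choices of their signs
$\eps_{p+1},\eps_{p+2}$ give equal terms. Finally,
\[
 H(x^\eps,1,-1;\,y)
 =H(x^\eps;y)\,\frac{\prod_l(1-y_l^2)}{2\prod_k(1-x_k^{2\eps_k})}
 =\frac12\,\widetilde H(x^\eps;y).
\]
As $\frac12\cdot4\cdot\frac12=1$, this proves \eqref{eq:Sp} and completes the
proof of the theorem.
\end{proof}

\end{document}
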